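\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}

\title{Embedding cubes at the random threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The cube $Q_n$ appears in a random graph on $N$ vertices at density about $N^{-2/n}$. The known results which force a cube in an arbitrary graph need density $N^{-(1+o(1))/n}$, and already in random graphs the methods behind them break down at that point. We close this gap for all graphs without dense spots: density $N^{-(2-o(1))/n}$ suffices whenever no two sets of polynomial size are polynomially denser than the whole graph. The same optimal exponent holds for nearly extremal $K_{s,t}$-free graphs and for graphs defined by one polynomial of bounded degree. The problem for unrestricted graphs remains open.
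\end{abstract}

\section{Introduction}

For a graph $H$, the {\it Tur\'an number} $\ex(N,H)$ is the largest number of edges in an $H$-free graph on $N$ vertices. The {\it Ramsey number} $r(H;k)$ is the least $N$ for which every $k$-coloring of the edges of $K_N$ has a monochromatic copy of $H$. We study the {\it cube} $Q_n$, whose vertices are the elements of $\{0,1\}^n$ and whose edges are the pairs at Hamming distance one.

Burr and Erd\H{o}s \cite{BE75, BE83} raised two Ramsey problems about cubes. The first, on cubes versus a fixed clique, was settled up to a constant factor by Conlon, Fox, Lee and Sudakov \cite{CFLS} and then exactly by Fiz Pontiveros, Griffiths, Morris, Saxton and Skokan \cite{FGMSS}. The second asks whether $r(Q_n;2)=O(2^n)$. After a long series of improvements, including that of Tikhomirov \cite{T24}, a positive answer has appeared in a recent preprint of OpenAI \cite{O26}. In both problems, one looks for a cube in a rather dense graph.

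Much less is understood about cubes in sparser graphs, which is what matters for many colors and for the problem, posed by Erd\H{o}s \cite{E64} in 1964, of estimating $\ex(N,Q_n)$. The expected number of cubes in the random graph $G(N,p)$ is at most $(Np^{n/2})^{2^n}$, and standard arguments give $\ex(N,Q_n)=\Omega(N^{2-2/n})$ and $r(Q_n;k)\ge k^{(1/2-o(1))n}$. In random graphs, the condition $Np^{n/2}>1$ is essentially the right one. For instance, Riordan \cite{R00} showed that $G(2^n,p)$ almost surely has a spanning cube for any fixed $p>1/4$.

On the other hand, results of F\"uredi \cite{F91} and of Alon, Krivelevich and Sudakov \cite{AKS03} give $\ex(N,Q_n)=O(N^{2-1/n})$. The best published bound, due to Janzer and Sudakov \cite{JS24}, is
\[\ex(N,Q_n)=O\Big(N^{2-\frac{1}{n-1}+\frac{1}{(n-1)2^{n-1}}}\Big).\]
The factor of two between $1/n$ and $2/n$ reflects a real obstacle. If a cube is embedded one vertex at a time, then the last vertex needs a common neighbor of $n$ earlier ones, and typically there is none when $Np^n<1$. Janzer and Sudakov instead show that most homomorphisms from $Q_n$ are injective. But when $Np^{n-1}$ is much less than $1$ this is false even in $G(N,p)$, since the maps sending one side of $Q_n$ to a single vertex outnumber the embeddings.

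Here we give a method which passes this obstacle and reaches the random threshold. Write $e(X,Y)$ for the number of adjacent pairs in $X\times Y$.

\begin{theorem}\label{thm:spots}
For every $0<\eps<1$, there exist $\eta,p_0>0$ such that the following holds whenever $N^{-\eta}\le p\le p_0$. Let $G$ be a graph with $N$ vertices and at least $pN^2$ edges in which
\[e(X,Y)\le p^{1-\eta}|X||Y|\]
for all vertex sets $X$ and $Y$ of size at least $N^{\eps/200}$. Then $G$ contains $Q_n$ for every $n$ with $p\ge N^{-(2-\eps)/n}$.
\end{theorem}

Random graphs show that the constant $2$ cannot be increased. The hypothesis is one-sided, and it lets local densities exceed $p$ by a power of $1/p$. Note also that $p$ may be a constant, in which case the cube has polynomially many vertices. This gives a Ramsey theorem for random graphs, which for fixed $n$ and a fixed number of colors follows from work of R\"odl and Ruci\'nski \cite{RR95}.

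\begin{corollary}\label{cor:random}
For every $0<\eps<1$, there exist $\eta,p_0>0$ such that if $N^{-\eta}\le p\le p_0$, then, with probability tending to $1$, every coloring of the edges of $G(N,p)$ with at most $p^{-\eta}$ colors has a monochromatic $Q_n$ for every $n$ with $p\ge N^{-(2-\eps)/n}$.
\end{corollary}

The method also applies to the main sources of dense graphs without a given bipartite subgraph. Recall that $\ex(N,K_{s,t})=\Theta(N^{2-1/s})$ for fixed $t>(s-1)!$ \cite{ARS99, KST54}. At this density, the results above give cubes of dimension about $s$. We show that a $K_{s,t}$-free graph of this density, or even a little less, has cubes of twice that dimension.

\begin{theorem}\label{thm:biclique}
For every $0<\eps<1$, there exist $\eta,C>0$ such that the following holds for all integers $s\ge C$ and $N\ge C^s$. Every graph with $N$ vertices and at least $N^{2-(1+\eta)/s}$ edges contains either $K_{s,\lceil N^\eta\rceil}$ or $Q_{\lfloor(2-\eps)s\rfloor}$.
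\end{theorem}

Again, random graphs show that the constant $2$ is best possible. Many extremal $K_{s,t}$-free graphs are defined by a single polynomial equation (see \cite{BBK13, B15}). Our last result says that no such construction can beat the random exponent for large cubes by a constant factor.

\begin{theorem}\label{thm:algebraic}
Let $0<\eps<1$, let $d$ be sufficiently large in terms of $\eps$, let $c,D>0$ and let $q$ be a sufficiently large prime power. If $F\in\mathbb{F}_q[x_1,\dots,x_d,y_1,\dots,y_d]$ has degree at most $D$ and at least $cq^{2d-1}$ zeros, then the bipartite graph on two copies of $\mathbb{F}_q^d$ defined by $F(x,y)=0$ contains $Q_{\lfloor(2-\eps)d\rfloor}$.
\end{theorem}

We stress that we have not been able to remove the hypotheses on the host graph. In particular, we obtain no new upper bound on $\ex(N,Q_n)$ or $r(Q_n;k)$ themselves.

The proof runs roughly as follows. Most vertices of $Q_n$ have only about $n/2$ neighbors of smaller weight, so it is possible to embed all but a small fraction of the cube in about the expected number of ways. We remove the remaining holes by reflecting, but only in a small block of coordinates at a time. Reflection may force some vertices to collide. When it does, we fix their images and delete them, while continuing to require their neighbors to be adjacent to these images. We define a score for such partial structures which reflection does not decrease and which every forced deletion increases. A structure of maximum score can therefore be made completely symmetric without any deletion. But a symmetric structure with one hole has a constant proportion of holes, and then a direct count shows that its score is too low.

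Two ingredients come from earlier work. One is Hatami's H\"older-type inequality for cubes \cite{H10} (see also \cite{CL17}). The other is the reflection argument of Janzer and Sudakov \cite{JS24}, which we sharpen by an extremal choice familiar from chessboard estimates \cite{FILS78}. Our embedding of most of the cube is in the spirit of the random walk and entropy arguments in \cite{CKLL18, GJN22, LS11}.

In Section~\ref{sec:main}, we state and prove a general embedding theorem. We deduce the results above from it in Section~\ref{sec:applications} and close with some open problems.

\section{The embedding theorem}\label{sec:main}

For $J\subseteq V(G)$, let $\Gamma(J)$ be the common neighborhood of $J$, with $\Gamma(\emptyset)=V(G)$. The property of $G$ that we need is that almost any new vertex shrinks a common neighborhood by a factor of $p$.

\begin{definition}
Let $G$ be a graph with at most $N$ vertices. A \emph{$(p,\delta,\eta)$-rank} on $G$ is a nondecreasing function $\rho$ from the subsets of $V(G)$ to $[0,\infty]$ such that, for every $J$,
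\begin{enumerate}[(i)]
\item $|\Gamma(J)|\le\max\{N^\delta,\,p^{\rho(J)}N^{1+\eta}\}$, and
\item the \emph{exceptional set} $E(J)=\{z:\rho(J\cup\{z\})<\rho(J)+1\}$ has size at most $N^\delta$.
\end{enumerate}
\end{definition}

Note that a rank on $G$ restricts to a rank on any subgraph, with the same value of $N$.

\begin{theorem}\label{thm:main}
For every $0<\eps<1$, there exist $\eta,p_0>0$ such that the following holds whenever $N^{-\eta}\le p\le p_0$. If a nonempty graph $G$ has at most $N$ vertices, minimum degree at least $pN$ and a $(p,\eps/200,\eta)$-rank, then $G$ contains $Q_n$ for every $n$ with $p\ge N^{-(2-\eps)/n}$.
\end{theorem}

Let $\delta=\eps/200$ and $\ell=\lceil400/\eps^2\rceil$. Choose $\gamma$ sufficiently small in terms of $\eps$ and $\ell$, then $\eta$ sufficiently small in terms of $\gamma$, and then $p_0$ sufficiently small in terms of $\eta$. \emph{Throughout this section, logarithms are to the base $1/p$.} Thus $s=\log N\ge1/\eta$ is large and $\log2$ is as small as we wish.

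It suffices to find $Q_n$ where $n$ is the least multiple of $\ell$ with $n\ge(2-\eps)s$. Put $m=n/\ell$ and $\sigma=s-n/2$, so that
\[s\le n\le2s,\qquad \eps s/3\le\sigma\le\eps s/2.\]
We split $[n]$ into $\ell$ \emph{blocks} of size $m$. A \emph{slice} for a block is a subcube obtained by fixing the coordinates in that block. For $v\in Q_n$, write $|v|$ for its weight and $v^j$ for its neighbor in direction $j$. Let $\partial_Iv=\{v^i:i\in I\}$ and $\partial v=\partial_{[n]}v$.

\subsection{Taming an embedding}

A \emph{pattern} $P$ consists of a set $U\subseteq Q_n$ of \emph{present} vertices and a set $R_v\subseteq V(G)$ of \emph{roots} for each $v\in U$. The vertices outside $U$ are \emph{holes}. An \emph{embedding} of $P$ is an injective map $\phi:U\to V(G)$ which sends edges to edges and has $\phi(v)\in\Gamma(R_v)$ for all $v\in U$.

Given a map $\phi$ on $U$ and a set $T\subseteq U$, to \emph{delete} $T$ is to pass to the pattern with present set $U\setminus T$ and root sets $R_w\cup\phi(T\cap\partial w)$. This pattern depends on $\phi$ only through $\phi|_T$.

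We will need deleted vertices to raise the ranks of the root sets of their neighbors. The next definition ensures this.

\begin{definition}
Let $\phi:U\to V(G)$ be any map, $S\subseteq U$ and $I\subseteq[n]$. A pair $(u,j)$ with $u\in S$ and $j\in[n]\setminus I$ is \emph{$(S,I)$-bad} if $w=u^j$ is present and
\[\phi(u)\in E\big(R_w\cup\phi(S\cap\partial_Iw)\big).\]
The map $\phi$ is \emph{tame} if, for all $S$ and $I$, there are at most $\gamma n|S|$ such pairs.
\end{definition}

We say that $\phi$ is tame on a slice if its restriction is tame when the vertices outside that slice are regarded as holes, with the root sets unchanged. A tame map is tame on every slice.

\begin{lemma}\label{lem:gain}
If $\phi$ is tame and $S\subseteq U$, then there are integers $0\le\beta_w\le n$, for $w\in U$, with $\sum_w\beta_w\le2\sqrt\gamma\,n|S|$ and
\[\rho\big(R_w\cup\phi(S\cap\partial w)\big)\ge\rho(R_w)+|S\cap\partial w|-\beta_w.\]
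\end{lemma}

\begin{proof}
Order $[n]$ uniformly at random and let $I_j$ be the set of directions preceding $j$. Let $\beta_w$ be the number of $j$ such that $w^j\in S$ and $(w^j,j)$ is $(S,I_j)$-bad. Add the images of the vertices of $S\cap\partial w$ to $R_w$ in this order. All but $\beta_w$ of them raise the rank by at least $1$, which gives the displayed inequality.

Given the first $k$ directions, the next one is uniform among $n-k$ possibilities. By tameness, its expected contribution to $\sum_w\beta_w$ is at most $\min\{1,\gamma n/(n-k)\}|S|$. Summing over $k$, we get $\E\sum_w\beta_w\le2\sqrt\gamma\,n|S|$, so some order works.
\end{proof}

We now show that any embedding can be made tame by deleting a set whose image has a short description. Call $T\subseteq U$ \emph{cheap} for $\phi$ if it can be ordered so that all but at most $\gamma|T|$ of its vertices $u$ satisfy
\[\phi(u)\in E(R_w\cup\phi(A))\]
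for some present neighbor $w$ of $u$ and some $A\subseteq T\cap\partial w$ all of whose vertices precede $u$. The empty set is cheap. Let $K=8^nN^{\delta+\gamma}$ and note that $\log(2K)\le\sigma/16$.

\begin{lemma}\label{lem:cheap}
\begin{enumerate}[(i)]
\item For a given pattern, there are at most $K^k$ pairs $(T,\phi|_T)$ such that $|T|=k$ and $T$ is cheap for $\phi$.
\item If $\phi$ is an embedding and $T$ is a maximal cheap set for $\phi$, then $\phi|_{U\setminus T}$ is a tame embedding of the pattern obtained by deleting $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) List the vertices of $T$ in order, recording for each one either a pair $(w,A)$ or the fact that it has none. There are at most $(2^n(1+n2^n))^k\le8^{nk}$ such lists. At most $\gamma k$ of the images are then unrestricted, and each of the others lies in a set of size at most $N^\delta$ determined by the earlier ones.

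(ii) The restriction is clearly an embedding of the new pattern. Suppose that, in this pattern, there are more than $\gamma n|S|$ pairs which are $(S,I)$-bad. Then at least $\gamma|S|/2$ vertices $u\in S$ lie in at least $\gamma n/2$ bad pairs each.

Partition $Q_n$ into the subcubes whose set of free directions is $I$, and select each subcube independently with probability $\theta=\gamma^2/10$. Let $A$ be the set of vertices of $S$ in selected subcubes. Let $B$ be the set of $u\in S\setminus A$ which lie in a bad pair $(u,j)$ such that the subcube of $u^j$ is selected. The vertices $u$ and $u^j$, for $j\notin I$, all lie in different subcubes. Hence
\[\E|B|\ge\frac{\gamma|S|}{2}(1-\theta)\big(1-(1-\theta)^{\gamma n/2}\big)\ge\frac{\gamma|S|}{4},\]
while $\E|A|=\theta|S|$. So there is an outcome with $|A|<\gamma|B|$.

If $u\in B$ and $w=u^j$ is as above, then $S\cap\partial_Iw\subseteq A$. In terms of the original root set $R_w$, we have
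\[\phi(u)\in E\big(R_w\cup\phi(T\cap\partial w)\cup\phi(S\cap\partial_Iw)\big).\]
Listing $T$, then $A$ and then $B$ shows that $T\cup A\cup B$ is cheap. Since $B\neq\emptyset$, this contradicts the maximality of $T$.
\end{proof}

\subsection{Scoring a pattern}

In a random graph, we would expect a vertex of degree $x$ to contribute $s-x/2$ to the logarithm of the number of embeddings. We use a smoothed version of this quantity which stays positive. Define $f$ on $[0,\infty]$ by
\[f(x)=\begin{cases}s-x/2&\text{if }x\le n,\\ \sigma/2+(n+2\sigma-x)^2/(8\sigma)&\text{if }n\le x\le n+2\sigma,\\ \sigma/2&\text{if }x\ge n+2\sigma.\end{cases}\]
Then $f$ is convex and nonincreasing, $f(x)\ge\max\{\sigma/2,s-x/2\}$, $|f'|\le1/2$, and $f'$ is Lipschitz with constant $1/(4\sigma)$.

Choose a direction $j_g$ from the $g$-th block, uniformly and independently for $g=1,\dots,\ell$. For $v\in U$, let
\[D_v=\rho(R_v)+m\,|\{g:v^{j_g}\in U\}|.\]
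Let $Z(P)$ be the number of tame embeddings of $P$. The \emph{cost} and the \emph{score} of $P$ are
\[c(P)=\sum_{v\in U}\E f(D_v)+\frac\sigma4\,(2^n-|U|),\qquad\Psi(P)=\log Z(P)-c(P).\]
When a vertex loses a neighbor and gains a root, the mean of $D_v$ does not change. For this reason, deleting vertices lowers the cost.

\begin{lemma}\label{lem:delete}
Fix a block and let $\phi:U\to V(G)$ be tame on each of its slices. Then deleting a set $T\subseteq U$ lowers the cost by at least $\sigma|T|/8$.
\end{lemma}

\begin{proof}
Since $f\ge\sigma/2$, the contribution of each vertex of $T$ drops by at least $\sigma/4$.

Now let $w\in U\setminus T$ have $k_w$ neighbors in $T$ within its own slice and $k_w'$ other neighbors in $T$. By Lemma~\ref{lem:gain}, applied to each slice, $\rho(R_w)$ grows by at least $k_w-\beta_w$, where $\sum_w\beta_w\le2\sqrt\gamma\,n|T|$. If $\rho(R_w)=\infty$, then the contribution of $w$ does not change, so suppose that it is finite.

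Consider the effect of removing one neighbor of $w$ and adding $1$ to the rank. Let $\alpha$ be the proportion of present neighbors of $w$ in the block of the removed neighbor. Condition on the directions chosen in the other blocks, and let $x$ be the sum of the rank and the contribution of these blocks to $D_w$. The conditional expectation of $f(D_w)$ is
\[(1-\alpha)f(x)+\alpha f(x+m).\]
Lowering $\alpha$ by $1/m$ subtracts the average of $f'$ over $[x,x+m]$. Raising $x$ by $1$ then adds a weighted average of $f'$ over $[x,x+m+1]$. The net increase is therefore at most $(m+1)/(4\sigma)$.

Removing a neighbor without changing the rank increases $\E f(D_w)$ by at most $1/2$, and so does lowering the rank by $1$. Thus $\E f(D_w)$ increases in total by at most $k_w(m+1)/(4\sigma)+(k_w'+\beta_w)/2$. Since $\sum k_w\le n|T|$ and $\sum k_w'\le m|T|$, the sum of these increases is at most $|T|$ times
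\[\frac{n(m+1)}{4\sigma}+\frac m2+\sqrt\gamma\,n\le\frac{6s}{\eps\ell}+\frac s\ell+2\sqrt\gamma\,s\le\frac{\eps s}{24}\le\frac\sigma8.\qedhere\]
\end{proof}

Call a pattern \emph{symmetric} if the presence of $v$ and the set $R_v$ depend only on the $\ell$ parities of $v$ on the blocks.

\begin{lemma}\label{lem:upper}
If $P$ is symmetric and has a hole, then $\Psi(P)\le(5\sqrt\gamma\,s-2^{-\ell-2}\sigma)2^n$.
\end{lemma}

\begin{proof}
For $v\in U$, let $d_v$ be the number of present neighbors of $v$, let $L_v$ be the set of those of smaller weight, and let $\Delta_v=\big||L_v|-d_v/2\big|$. In each block, either all or none of the neighbors of $v$ are present. Hence $D_v=\rho(R_v)+d_v$, and $\Delta_v$ is at most the sum over the blocks of the distance from $m/2$ to the weight of $v$ on that block. It follows that $\sum_v\Delta_v\le2^n\ell\sqrt m$.

Let $\phi$ be a tame embedding. Applying Lemma~\ref{lem:gain} to the present vertices of each weight, we obtain integers $0\le\beta_v\le n$ with $\sum_v\beta_v\le2\sqrt\gamma\,n2^n$ and
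\[\rho(R_v\cup\phi(L_v))\ge\rho(R_v)+|L_v|-\beta_v.\]
Fix these integers, in one of at most $(n+1)^{2^n}$ ways, and choose the images in order of weight. Since $\phi(v)\in\Gamma(R_v\cup\phi(L_v))$, the logarithm of the number of choices for $\phi(v)$ is at most
\[\max\{\delta s,\ s-\rho(R_v)-|L_v|\}+\beta_v+\eta s\le f(D_v)+\Delta_v+\beta_v+\eta s.\]
Here we used that $\delta s\le\sigma/2$ and $\rho(R_v)\ge0$. Therefore, $\log Z(P)\le\sum_vf(D_v)+5\sqrt\gamma\,s2^n$. By symmetry, $P$ has at least $2^{n-\ell}$ holes, and the result follows.
\end{proof}

\subsection{Embedding most of the cube}

\begin{proposition}\label{prop:start}
There is a pattern $P$ with $\Psi(P)\ge-30\gamma s2^n$.
\end{proposition}

\begin{proof}
Let $h=\lfloor s-\sigma/2\rfloor=\lfloor(n+\sigma)/2\rfloor$. By Chebyshev's inequality, at most $\gamma2^n$ vertices of $Q_n$ have weight greater than $h$. We construct a random homomorphism $\phi$ on the remaining vertices. For this proof, let $L_v$ be the set of all $|v|$ neighbors of $v$ of smaller weight, and write $\phi_{L_v}$ for the tuple of their images.

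Let $y_0,\dots,y_{h+1}$ be a simple random walk on $G$, started at a uniform vertex. The initial probabilities and the transition probabilities are all at most $1/(pN)$. Suppose that $\phi$ has been defined on the vertices of weight less than $i$. For each $v$ of weight $i$, choose $\phi(v)$ independently according to
\[\mu_v(x)=\Pr\big(y_i=x\mid\phi_{L_v},\,y_{i+1}\big).\]
Then $(\phi_{L_v},\phi(v),y_{i+1})$ has the same distribution as $(\phi_{L_v},y_i,y_{i+1})$. In particular, $\phi(v)$ is adjacent to $y_{i+1}$. By induction, $y_i$ is adjacent to every vertex of $\phi(L_v)$, so the same is true of $\phi(v)$, and $\phi$ is a homomorphism. Note also that the images of the vertices of weight less than $i$ depend on the walk only through $y_0,\dots,y_i$.

Let $\tau_i=\gamma^{-1}\exp(n/\gamma)\,p^{-i-2}/N$, so that $\log\tau_i\le i-s+\gamma s$. Call $v$ \emph{heavy} if $\mu_v(\phi(v))>\tau_{|v|}$ and \emph{light} otherwise. We claim that each $v$ is heavy with probability at most $2\gamma$.

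Let $i=|v|$. By the equality of distributions above, we must bound the probability that $\mu_v(y_i)>\tau_i$. Let $\mathcal H$ be the restriction of $\phi$ to the vertices of weight at most $i-2$. For $u\in L_v$, let $\lambda_u$ be the conditional distribution of $y_{i-1}$ given $\phi_{L_u}$. Let $\xi_u=1/(N\kappa_u(y_i))$, where $\kappa_u$ is the conditional distribution of $y_i$ given $\phi_{L_u}$. Bayes' rule gives
\[\mu_u(x)\le\frac{\lambda_u(x)}{pN\,\kappa_u(y_i)}=\frac{\xi_u\lambda_u(x)}{p}.\]
Moreover, $\E\xi_u\le1$. By Markov's inequality, with probability at least $1-\gamma$ we have
\[\prod_{u\in L_v}\xi_u\le\exp\Big(\sum_{u\in L_v}\xi_u\Big)\le\exp(n/\gamma).\]
Any value of $(\mathcal H,y_i,\phi_{L_v},y_{i+1})$ for which this holds has probability at most
\[\Pr(\mathcal H)\cdot\frac1{pN}\cdot\exp(n/\gamma)\,p^{-i}\prod_{u\in L_v}\lambda_u(\phi(u))\cdot\frac1{pN}.\]
For given $\mathcal H$, $\phi_{L_v}$ and $y_{i+1}$, at most $1/\tau_i$ values of $y_i$ have $\mu_v(y_i)>\tau_i$. Summing over these values, then over the at most $N$ values of $y_{i+1}$, and then over $\phi_{L_v}$ and $\mathcal H$, we get at most $\exp(n/\gamma)p^{-i-2}/(N\tau_i)=\gamma$. This proves the claim.

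Let $\tau=\tau_h$, so that $\log\tau\le-\sigma/3$. Given the walk and all earlier choices, the probability that $v$ is light and has a prescribed image is at most $\tau$. Hence, two light vertices have the same image with probability at most $4^n\tau$. By Lemma~\ref{lem:cheap}(i), applied to the pattern with no holes and no roots, there is a nonempty cheap set of light vertices with probability at most $\sum_{k\ge1}(K\tau)^k$. These two bounds add up to less than $1/4$. By the claim, there are more than $8\gamma2^n$ heavy vertices with probability at most $1/4$.

We may therefore fix the walk and a set $B$ with $|B|\le8\gamma2^n$ so that, with conditional probability at least $2^{-2^n-1}$, the set of heavy vertices is $B$ and neither of the first two events occurs. Let $P$ be the pattern with no roots whose present set is $U=\{v:|v|\le h\}\setminus B$. By Lemma~\ref{lem:cheap}(ii), each of these outcomes restricts to a tame embedding of $P$. Each has conditional probability at most $\prod_{v\in U}\tau_{|v|}$, and at most $N^{|B|}$ of them have the same restriction. Hence,
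\[\log Z(P)\ge\sum_{v\in U}(s-|v|-\gamma s)-s|B|-(2^n+1)\log2\ge s|U|-n2^{n-1}-10\gamma s2^n.\]

Since $f$ is nonincreasing and is linear on $[0,n]$, we have $\E f(D_v)\le s-|U\cap\partial v|/2$. There are at most $9\gamma2^n$ holes, so
\[c(P)\le s|U|-n2^{n-1}+(n+\sigma/4)\cdot9\gamma2^n\le s|U|-n2^{n-1}+20\gamma s2^n.\]
The result follows.
\end{proof}

\subsection{Reflecting the cube}

For a bipartite graph $H$ with sides $X$ and $Y$, let $\mathrm{Hom}(Q_m,H)$ be the set of homomorphisms which send the even vertices of $Q_m$ to $X$ and the odd vertices to $Y$. We use the following theorem of Hatami \cite{H10}, who expresses it by saying that cubes are weakly H\"older.

\begin{theorem}\label{thm:hatami}
Let $X$ and $Y$ be finite sets and, for each edge $e$ of $Q_m$, let $H_e$ be a bipartite graph with sides $X$ and $Y$. The number of maps which send the even vertices to $X$, the odd vertices to $Y$ and each edge $e$ to an edge of $H_e$ is at most
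\[\prod_e|\mathrm{Hom}(Q_m,H_e)|^{1/(m2^{m-1})}.\]
\end{theorem}

The next lemma says that if two vertices often collide, then a whole side of $Q_m$ collapses with a probability that is not too small. The reflections in its proof are those of \cite{JS24}, but we need a better exponent than is given there.

\begin{lemma}\label{lem:collapse}
Let $\chi$ be uniform on $\mathrm{Hom}(Q_m,H)$ and let $a,a'\in Q_m$ be at distance at least $2$. Let $g$ and $g'$ be functions on the sides of $H$ containing $\chi(a)$ and $\chi(a')$, respectively. Suppose that $g\circ\chi$ is constant on the parity class of $a$ with probability at most $\zeta\le1$, and likewise for $g'$ and $a'$. Then
\[\Pr\big(g(\chi(a))=g'(\chi(a'))\big)\le\zeta^{1/2^{m-1}}.\]
\end{lemma}

\begin{proof}
A \emph{reflection} $\omega$ of $Q_m$ replaces a pair of coordinates $(x_i,x_j)$ by either $(x_j,x_i)$ or $(1-x_j,1-x_i)$. It preserves parity. It fixes a set $F$ pointwise and exchanges two sets $F^+$ and $F^-$, which make up the rest of $Q_m$ and have no edges between them. Given $\chi|_F$, the restrictions of $\chi$ and $\chi\circ\omega$ to $F^+$ are independent and identically distributed.

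Any two vertices which differ in coordinates $i$ and $j$ are separated by one of the two reflections in these coordinates, in the sense that one lies in $F^+$ and the other in $F^-$. Take such a reflection for $a$ and $a'$. Applying the Cauchy--Schwarz inequality to the sum over $\chi|_F$ and the common value, we get
\[\Pr\big(g(\chi(a))=g'(\chi(a'))\big)^2\le\Pr\big(g(\chi(a))=g(\chi(\omega a))\big)\,\Pr\big(g'(\chi(a'))=g'(\chi(\omega a'))\big).\]
It suffices to bound the first factor on the right by $\zeta^{1/2^{m-1}}$, since the second is treated in the same way.

Let $\mathcal C$ be the parity class of $a$. For nonempty $W\subseteq\mathcal C$, let $\pi(W)$ be the probability that $g\circ\chi$ is constant on $W$. Let $\theta$ be the maximum of $\pi(W)^{1/(|W|-1)}$ over all $W$ with $|W|\ge2$. We may assume that $\theta>0$. Call $W$ \emph{tight} if $\pi(W)=\theta^{|W|-1}$.

Given a reflection for which $W$ meets both $F\cup F^+$ and $F\cup F^-$, let
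\[W^\pm=(W\cap(F\cup F^\pm))\cup\omega(W\cap F^\pm).\]
The same application of Cauchy--Schwarz gives $\pi(W)^2\le\pi(W^+)\pi(W^-)$. Since $|W^+|+|W^-|=2|W|$, it follows that if $W$ is tight, then so are $W^+$ and $W^-$.

Start with a tight set with at least two elements and reflect it so as to separate two of them. This gives a tight set containing the part of $\mathcal C$ in some $2$-dimensional face. Now suppose that a tight set contains the part of $\mathcal C$ in a face of dimension $k$, where $2\le k<m$. Let $i$ be a free coordinate of this face and $j$ a fixed one, say with $x_j=0$. The reflection which fixes $(x_i,x_j)\in\{00,11\}$ copies the vertices with $(x_i,x_j)=10$ to those with $(x_i,x_j)=01$. The other reflection then copies those with $00$ to those with $11$. In both steps the set meets $F$, so we obtain a tight set containing the part of $\mathcal C$ in a face of dimension $k+1$. By induction, $\mathcal C$ is tight. Therefore,
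\[\pi(\{a,\omega a\})\le\theta=\pi(\mathcal C)^{1/(2^{m-1}-1)}\le\zeta^{1/2^{m-1}}.\qedhere\]
\end{proof}

Fix a block and write $Q_n=Q_m\times Q_{n-m}$, so that the slices are indexed by the vertices of $Q_m$. Let $e=aa'$ be an edge of $Q_m$, with $a$ even. For a pattern $P$, let $P_e$ be the pattern in which every even slice is a copy of slice $a$ of $P$ and every odd slice is a copy of slice $a'$, including the root sets.

\begin{proposition}\label{prop:step}
For every pattern $P$ with $Z(P)>0$ and every block, there are an edge $e$ of $Q_m$, an integer $k\ge0$ and a pattern $P^*$, obtained from $P_e$ by deleting $k$ vertices, such that
\[\Psi(P^*)\ge\Psi(P)-\log4+\sigma k/16.\]
\end{proposition}

\begin{proof}
We first choose $e$. Observe that $c(P)/2^n$ is the expectation, over a uniform $v\in Q_n$ and the directions $j_1,\dots,j_\ell$, of a function of the data of $P$ at $v,v^{j_1},\dots,v^{j_\ell}$. If $e$ is also chosen uniformly, then the data of $P_e$ at these vertices have the same joint distribution as those of $P$. Hence, the average of $c(P_e)$ over $e$ is $c(P)$.

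Let $X$ and $Y$ be two copies of the set of partial maps from $Q_{n-m}$ to $V(G)$. For $e=aa'$, join $x\in X$ to $y\in Y$ in $H_e$ if
\begin{itemize}
\item $x$ and $y$ are tame embeddings of slices $a$ and $a'$ of $P$, respectively,
\item their images are disjoint, and
\item $x(v)$ is adjacent to $y(v)$ whenever both are defined.
\end{itemize}
Every tame embedding of $P$ gives a different one of the maps counted in Theorem~\ref{thm:hatami}. So there is an edge $e$ for which $\Omega=\mathrm{Hom}(Q_m,H_e)$ satisfies
\begin{equation}\label{eq:holder}
\log|\Omega|-c(P_e)\ge\Psi(P).
\end{equation}
We regard the elements of $\Omega$ as maps $\phi$ on the present vertices of $P_e$. They preserve edges, satisfy the root conditions, are tame on each slice and are injective on the union of any two adjacent slices. However, they need not be injective or tame on the whole cube.

We next restore injectivity. A \emph{fiber} is a set of present vertices of $P_e$ of the form $\{(b,v):b\text{ even}\}$ or $\{(b,v):b\text{ odd}\}$, where $v\in Q_{n-m}$. Each fiber has size $M=2^{m-1}$. Let $\Lambda=4^nN^{1/M}$ and note that $\log\Lambda\le\sigma/16$. For a union of fibers $T_0$ and a map $\psi:T_0\to V(G)$ which is constant on each fiber, let $\Omega(\psi)$ be the set of $\phi\in\Omega$ which extend $\psi$. Choose $T_0$ and $\psi$ so as to maximize $|\Omega(\psi)|\Lambda^{|T_0|}$. Since $T_0=\emptyset$ is allowed,
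\[|\Omega(\psi)|\ge|\Omega|\Lambda^{-|T_0|}.\]
By maximality, a uniform element of $\Omega(\psi)$ is constant on any given fiber outside $T_0$ with probability at most $N\Lambda^{-M}=4^{-nM}$.

Now $\Omega(\psi)=\mathrm{Hom}(Q_m,H')$ for an induced subgraph $H'$ of $H_e$. We apply Lemma~\ref{lem:collapse} to $H'$, with $g$ and $g'$ the evaluations of a partial map at two points of $Q_{n-m}$. It shows that any two present vertices outside $T_0$, in slices at distance at least $2$, have the same image with probability at most $4^{-n}$. Other pairs never have the same image, and there are fewer than $4^n/2$ pairs in all. Thus, at least half of the maps in $\Omega(\psi)$ are injective outside $T_0$. They restrict to embeddings of the pattern $P_0$ obtained from $P_e$ by deleting $T_0$.

Finally, we restore tameness. For each of these embeddings $\phi$ of $P_0$, choose a maximal cheap set $T_1$. Since $\sum_{j\ge0}K^j\cdot\frac12(2K)^{-j}=1$, Lemma~\ref{lem:cheap}(i) shows that some pair $(T_1,\phi|_{T_1})$ is chosen by a proportion at least $\frac12(2K)^{-|T_1|}$ of them. Let $P^*$ be the result of deleting $T_0\cup T_1$ from $P_e$, and let $k=|T_0\cup T_1|$. By Lemma~\ref{lem:cheap}(ii),
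\[\log Z(P^*)\ge\log|\Omega|-\log4-|T_0|\log\Lambda-|T_1|\log(2K)\ge\log|\Omega|-\log4-\sigma k/16.\]
The maps in $\Omega$ are tame on each slice, so Lemma~\ref{lem:delete} gives $c(P^*)\le c(P_e)-\sigma k/8$. Together with \eqref{eq:holder}, this completes the proof.
\end{proof}

\subsection{Completing the embedding}

We can now prove Theorem~\ref{thm:main}. There are finitely many patterns, so we may choose one with the maximum score $\Psi^*$. By Proposition~\ref{prop:start}, $\Psi^*\ge-30\gamma s2^n$.

Starting from this pattern, apply Proposition~\ref{prop:step} to each of the $\ell$ blocks in turn. No score exceeds $\Psi^*$, so the total number $k$ of deleted vertices satisfies $\sigma k/16\le\ell\log4$. Since $\sigma>16\ell\log4$, no vertex is ever deleted. Each step therefore replaces the current pattern $P$ by some $P_e$. This makes the pattern depend on the current block only through its parity, and it preserves the same property for the earlier blocks. Hence, the final pattern $P'$ is symmetric, and
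\[\Psi(P')\ge\Psi^*-\ell\log4\ge-31\gamma s2^n.\]
Since $\gamma$ is small in terms of $\eps$ and $\ell$, we have $31\gamma s+5\sqrt\gamma\,s<2^{-\ell-2}\sigma$. So, by Lemma~\ref{lem:upper}, $P'$ has no holes. Its score is finite, so it has an embedding, and this embedding is a copy of $Q_n$ in $G$. \qed

\section{Dense spots, complete bipartite graphs and hypersurfaces}\label{sec:applications}

A graph with $N$ vertices and at least $pN^2$ edges has a nonempty subgraph of minimum degree at least $pN$. So, in each application of Theorem~\ref{thm:main}, it only remains to find a rank on the graph or on this subgraph.

\begin{lemma}\label{lem:rank}
Let $G$ have $N$ vertices and let $\eta\le1/2$. Suppose that, whenever $|\Gamma(J)|\ge N^\delta$, at most $N^\delta$ vertices $z$ satisfy $|\Gamma(J\cup\{z\})|>p^{1-\eta}|\Gamma(J)|$. Then $G$ has a $(p,\delta,2\eta)$-rank.
\end{lemma}

\begin{proof}
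Put $\rho(J)=\infty$ if $|\Gamma(J)|<N^\delta$. Otherwise, define $\rho(J)$ by $|\Gamma(J)|=p^{(1-\eta)\rho(J)}N$. This function is nondecreasing and, by the hypothesis, its exceptional sets have size at most $N^\delta$. If $\rho(J)$ is finite, then $p^{-(1-\eta)\rho(J)}\le N$, so $p^{-\eta\rho(J)}\le N^{2\eta}$. Hence, $|\Gamma(J)|\le p^{\rho(J)}N^{1+2\eta}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spots}]
Take $\eta$ to be half of the constant given by Theorem~\ref{thm:main}, and let $\delta=\eps/200$. If the hypothesis of Lemma~\ref{lem:rank} failed for some $J$, then $X=\Gamma(J)$ and the set $Y$ of offending vertices would both have size at least $N^\delta$, with $e(X,Y)>p^{1-\eta}|X||Y|$. So $G$ has a $(p,\delta,2\eta)$-rank, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:random}]
Let $\eta_1$ be the constant given by Theorem~\ref{thm:spots} for $\eps/2$. Take $\eta$ much smaller than $\eps$ and $\eta_1$, and then $p_0$ sufficiently small. We have $pN^{\eps/400}\ge N^{\eps/800}$. So, by Chernoff's inequality and a union bound, with probability tending to $1$ the graph $G(N,p)$ has at least $pN^2/3$ edges and satisfies $e(X,Y)\le10p|X||Y|$ for all sets of size at least $N^{\eps/400}$. Put $p'=p^{1+2\eta}$. The largest color class has at least $p'N^2$ edges, and $10p\le(p')^{1-\eta_1}$. Moreover, $p\ge N^{-(2-\eps)/n}$ implies that $p'\ge N^{-(2-\eps/2)/n}$. The result follows from Theorem~\ref{thm:spots}, applied to this color class with $p'$ in place of $p$.
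\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:biclique}]
Let $\eta_1$ be the constant given by Theorem~\ref{thm:main} for $\eps/2$. Put $\delta=\eps/400$ and $\eta=\min\{\eta_1/3,\delta\}$, and let $C$ be sufficiently large. Let $p=N^{-(1+\eta)/s}$, so that $N^{-\eta_1}\le p\le1/C$. Pass to a subgraph $G$ of minimum degree at least $pN$, and suppose that it has no $K_{s,\lceil N^\eta\rceil}$. Then every $s$ vertices have at most $N^\eta$ common neighbors.

Let $\rho(J)=|J|$ if $|J|<s$ and $\rho(J)=\infty$ otherwise. Each exceptional set has size less than $s\le N^\delta$, and $|\Gamma(J)|\le N^\delta$ when $|J|\ge s$. Suppose now that $|J|=j<s$. Count the pairs $(x,A)$ where $x\in\Gamma(J)$ and $A$ is a set of $s-j$ neighbors of $x$ outside $J$. This gives
\[|\Gamma(J)|\binom{\lceil pN\rceil-j}{s-j}\le N^\eta\binom N{s-j}.\]
Since $pN\ge2s$, $2^s\le N^\eta$ and $p^{-s}=N^{1+\eta}$, we obtain
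\[|\Gamma(J)|\le N^\eta(2/p)^{s-j}\le p^jN^{1+3\eta}.\]
So $\rho$ is a $(p,\delta,\eta_1)$-rank. By Theorem~\ref{thm:main}, $G$ contains $Q_n$ for all $n\le(2-\eps/2)s/(1+\eta)$, and this bound is at least $(2-\eps)s$.
\end{proof}

For hypersurfaces, we use the following consequence of the Lang--Weil estimates, which is a special case of the main theorem of Chatzidakis, van den Dries and Macintyre \cite{CDM92}. Given $d$ and $D$, there is a constant $C$ such that, for all large $q$, every nonempty subset of $\mathbb{F}_q^d$ defined by the vanishing of polynomials of degree at most $D$ has size between $q^k/C$ and $Cq^k$ for some integer $k$. The number of polynomials does not matter, since they span a space of bounded dimension.

\begin{proof}[Proof of Theorem~\ref{thm:algebraic}]
Let $2\eta$ be the constant given by Theorem~\ref{thm:main} for $\eps/2$. Put $\delta=\eps/400$, $n=\lfloor(2-\eps)d\rfloor$, $N=2q^d$ and $p=c/(4q)$. The graph has at least $pN^2$ edges. Since $\log N/\log(1/p)\to d$ as $q\to\infty$, the numerical conditions of Theorem~\ref{thm:main} hold when $d$ and then $q$ are large.

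Taking $C\ge2$, every nonempty common neighborhood has size between $q^k/C$ and $Cq^k$ for some integer $k$. For large $q$, we have $p^{1-\eta}>C^2/q$. Hence,
\[|\Gamma(J\cup\{z\})|>p^{1-\eta}|\Gamma(J)|\quad\text{implies that}\quad|\Gamma(J\cup\{z\})|\ge|\Gamma(J)|/C^2.\]
Suppose that more than $N^\delta$ vertices $z$ satisfy this for some $J$ with $|\Gamma(J)|\ge N^\delta$. Then two sets of size at least $N^\delta$ have density at least $C^{-2}$ between them, and the K\H{o}v\'ari--S\'os--Tur\'an theorem \cite{KST54} gives a copy of $K_{2^n,2^n}$, which contains $Q_n$. Otherwise, Lemma~\ref{lem:rank} and Theorem~\ref{thm:main} apply.
\end{proof}

\section{Concluding remarks}

The main open question is whether the condition on dense spots can be dropped from Theorem~\ref{thm:spots}. If it can, then $\ex(N,Q_n)=N^{2-(2+o(1))/n}$ for large $N$, where the error term tends to zero with $n$. It would also follow that $r(Q_n;k)=k^{(1/2+o(1))n}$ as $k$ and $n$ both tend to infinity. Simply passing to a dense spot is too wasteful, as this may divide $\log N$ by $200/\eps$ while reducing $\log(1/p)$ only by a factor of $1-\eta$.

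Theorem~\ref{thm:biclique} shows that the Tur\'an problem has only two possible outcomes. Let $s$ be large, $t=s!$ and $n=\lfloor(2-\eps)s\rfloor$. Then either $\ex(N,Q_n)=O(N^{2-(1+\eta)/s})$, or forbidding both $Q_n$ and $K_{s,t}$ is more restrictive, by an unbounded factor, than forbidding either one alone. In the second case, this pair would fail to be compact in the sense of Erd\H{o}s and Simonovits \cite{ES82}.

Finally, our proof loses a factor of $2^{O(n)}$ for each deleted vertex, which is why $p$ must be smaller than a constant depending on $\eps$. In view of Riordan's theorem \cite{R00}, it is natural to ask whether a sufficiently pseudorandom graph of any fixed density greater than $1/4$ contains a cube of linear order, or even a spanning one.

\end{document}
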